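\documentclass[11pt]{article}
\usepackage{fullpage, amsmath, amsthm, amssymb, microtype}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\mathchardef\mhyphen="2D
\newcommand{\Gen}{\mathsf{Gen}}
\newcommand{\Sim}{\mathsf{Sim}}
\newcommand{\Thin}{\mathsf{Thin}}
\newcommand{\Walk}{\mathsf{Walk}}

\title{A Short Proof of the Hoza--Umans Theorem on\\ Targeted Pseudorandom Generators and Simulation Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each targeted pseudorandom generator against logspace can be traded for a simulation advice generator with nearly the same parameters. Hoza and Umans showed that this supposition is equivalent to
\[
\bigcap_{\alpha>0}\mathbf{promise\mhyphen BPSPACE}(\log^{1+\alpha}n)=\bigcap_{\alpha>0}\mathbf{promise\mhyphen DSPACE}(\log^{1+\alpha}n).
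\]
We give a short, elementary proof of their equivalence. Its main step is one operation on a list of states: sort the list and keep every $L$th entry, starting from a random offset. The only tools needed are pairwise independence, Chebyshev's inequality, and ordinary composition of space-bounded algorithms.
\end{abstract}

\section{Introduction}

\subsection{Derandomization vs.\ generators}

A pseudorandom generator yields a derandomization, but a derandomization need not come with a generator. For logspace, the classical bounds exhibit a gap between the two. Nisan's generator \cite{nis92} has seed length $O(\log^2 n)$, whereas Saks and Zhou \cite{sz99} placed $\mathbf{BPL}$ in space $O(\log^{3/2}n)$, a bound that Hoza later improved slightly \cite{hoz21}. Hoza and Umans \cite{hu17} showed that a general method for closing such gaps would already derandomize $\mathbf{BPL}$ in space $O(\log^{1+\alpha}n)$ for every $\alpha>0$. In this paper we simplify the proof of their theorem.

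A recent OpenAI preprint \cite{ope26} announces $\mathbf{L}=\mathbf{BPL}$, including the promise version. That result would make the derandomization statement in the Hoza--Umans theorem true outright, and hence imply the hard direction. Its proof is far more involved than that of \cite{hu17}, and we make no use of it. The proof in \cite{hu17} is the only direct one we know of.

\subsection{Two relaxations of pseudorandom generators}

Model a space-bounded algorithm as a finite automaton reading random bits. A \emph{simulator} sees the automaton and a short seed, and approximately samples the final state. A \emph{targeted pseudorandom generator} (the term is Goldreich's \cite{gol11}) also sees the automaton, but must print an entire input for it. A \emph{simulation advice generator} does not see the automaton. It prints a string with whose help a logspace algorithm can act as a simulator. The theorem says that generators of the first kind can always be converted into generators of the second kind exactly when the equality in the abstract holds.

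\subsection{Proof techniques}

For the hard direction we keep the cycle of \cite{hu17}. A simulator gives a targeted generator, the hypothesis gives an advice generator, and the advice generator gives a simulator for longer walks. Most of the work in \cite{hu17} goes into the last step. It builds on the ideas of Saks and Zhou, who reuse randomness by rounding at random, and of Armoni \cite{arm98}, who precomposes a generator with a sampler. The implementation in \cite{hu17} involves a space-efficient version \cite{knw08} of the Guruswami--Umans--Vadhan extractor \cite{guv09}, automata with fail states, perturbation and truncation of substochastic matrices, and a new oracle model.

We use the same two ideas, with none of that machinery.
\begin{enumerate}
\item \emph{One list of advice strings.} We run the advice generator on polynomially many pairwise independent seeds, as in two-point sampling \cite{cg89}, and treat the resulting list as a read-only input. No extractor is needed, because inverse-polynomial accuracy and confidence suffice. No oracle model is needed, because the list does not depend on the automaton.
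\item \emph{Sorting and thinning.} From each state, the list yields many samples of the state reached $k$ steps later. We sort these samples and keep every $L$th one, starting from a random offset. The survivors \emph{are} the transition table of the next automaton. With high probability this table does not depend on the advice that produced it, so the same list can be used again.
\item \emph{A fixed error.} Our induction hypothesis concerns simulators of error $1/w$, where $w$ is the number of states. Padding supplies any smaller error we need, so no error parameter is carried around the cycle. The base case comes from the identity function, viewed as an advice generator.
\end{enumerate}

Thinning itself is an old device. It is systematic sampling \cite{mad49}, and it underlies quantile summaries for data streams \cite{mp80,ach13}. Our contribution is to use it in place of the matrix rounding of Saks and Zhou, and to rebuild the proof around it. The principle that randomness can be reused by a subroutine with a canonical output is discussed in this context by Hoza and Klivans \cite{hk18}. The greedy generator in Section~\ref{sec:targeted} and the padded identity in Section~\ref{sec:easy} are due to Hoza and Umans; we give shorter analyses of both.

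\section{Formal statement of the theorem}

Logarithms are in base $2$, $[w]=\{1,\dots,w\}$, and $U_s$ is uniform on $\{0,1\}^s$. We write $X\sim_\epsilon X'$ if the total variation distance between $X$ and $X'$ is at most $\epsilon$. Probabilistic machines always halt and err with probability at most $1/3$.

\begin{defn}
A \emph{$(w,d)$-automaton}, where $w\ge2$, is a map $Q:[w]\times\{0,1\}^d\to[w]$, presented as a table. For $y\in\{0,1\}^{md}$, let $Q^m(q;y)$ be the state reached from $q$ after reading $y$ in $m$ blocks of $d$ bits. The class $\mathbf{Q}_{w,1}^m$ consists of the functions $Q^m(q;\cdot)$ with $Q$ a $(w,1)$-automaton and $q\in[w]$.
\end{defn}

\begin{defn}
Let $s,a,m,\epsilon$ be functions of $w$. Each requirement below is imposed for all $w$, all $(w,1)$-automata $Q$, and all $q\in[w]$.
\begin{itemize}
\item A \emph{targeted $\epsilon$-pseudorandom generator against $\mathbf{Q}_{w,1}^m$} is a family $\{\Gen_w\}$ with $m$-bit outputs such that $Q^m(q;\Gen_w(Q,q,U_s))\sim_\epsilon Q^m(q;U_m)$.
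\item An \emph{$\epsilon$-simulation advice generator for $\mathbf{Q}_{w,1}^m$} is a family of maps $\Gen_w:\{0,1\}^s\to\{0,1\}^a$ for which a single deterministic logspace algorithm $\mathsf{S}$ satisfies $\mathsf{S}(Q,q,\Gen_w(U_s))\sim_\epsilon Q^m(q;U_m)$. Thus $\mathsf{S}$ has space $O(\log w+\log a)$.
\end{itemize}
Either family is \emph{efficiently computable} if its seed length $s$ is space constructible and $\Gen_w$ can be evaluated, given $w$ and its arguments, in deterministic space $O(s)$.
\end{defn}

\begin{thm}[Hoza and Umans \cite{hu17}]\label{thm:main}
These two conditions are equivalent.
\begin{enumerate}
\item $\displaystyle\bigcap_{\alpha>0}\mathbf{promise\mhyphen BPSPACE}(\log^{1+\alpha}n)=\bigcap_{\alpha>0}\mathbf{promise\mhyphen DSPACE}(\log^{1+\alpha}n)$.
\item Let $\mu\in[0,1]$, let $\sigma>\eta>0$ be sufficiently small, and let $\gamma>0$, all constants. If there is an efficiently computable targeted $\epsilon$-pseudorandom generator against $\mathbf{Q}_{w,1}^m$ with seed length $s$, where
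\[
s\le O(\log^{1+\sigma}w),\qquad \log(1/\epsilon)=\log^{1+\eta}w,\qquad \log m\ge\log^\mu w,
\]
then there is an efficiently computable $\epsilon'$-simulation advice generator for $\mathbf{Q}_{w,1}^{m'}$ with seed length $s'$ and output length $a'$, where
\begin{align*}
s'&\le O(\log^{1+\sigma+\gamma}w), & \log(1/\epsilon')&=\log^{1+\eta-\gamma}w,\\
\log m'&\ge\log^{\mu-\gamma}w, & \log a'&\le O(\log^{1+\eta+\gamma}w).
\end{align*}
\end{enumerate}
\end{thm}

``Sufficiently small'' means below a threshold $\sigma_0\in(0,1]$ common to all $\mu$. This is the sense in which \cite{hu17} uses the phrase: the composition lemma there fixes the small constants before choosing $\mu$.

We will use two conventions. First, for rational $c>0$ we put $\ell_c(w)=\lceil\lceil\log w\rceil^c\rceil$. This is a nondecreasing, logspace computable integer function with $\log^c w\le\ell_c(w)\le O(\log^c w)$. For $c\le1$, we have $2\le2^{\ell_c(w)}\le2w$.

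Second, we compose space-bounded algorithms in the standard way (see \cite[Section 5.1.3]{gol08}): whenever a symbol of an intermediate result is needed, it is recomputed. The space bounds then add, up to a constant factor, provided each is at least the logarithm of the lengths of the strings involved. In particular, if one space-$S$ algorithm is applied $u$ times in succession, with every application also reading a common read-only string, then the total space is $O(uS)$.

\section{Transforming advice generators into simulators}

The following theorem turns advice for $k$ steps into a simulator for $k^u$ steps. The seed length of the advice generator is paid for only once.

\begin{thm}\label{thm:power}
Let $\{\Gen_W\}$ be an efficiently computable $\epsilon$-simulation advice generator for $\mathbf{Q}_{W,1}^m$ with seed length $s$ and output length $a$. There is a deterministic algorithm with the following property. Its input is a $(w,1)$-automaton $Q$, a state $q$, integers $0\le t\le2w$ and $2\le k\le2w$, and a seed. Put
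\[
n=2^{4\lceil\log w\rceil},\qquad W=n^5,\qquad u=\min\{i\ge1:k^i\ge t\},
\]
and suppose that $\epsilon(W)\le W^{-2}$ and $m(W)\ge k\log W$. Then, on a uniform seed, the output is a state within total variation distance $1/w$ of $Q^t(q;U_t)$. The seed length and the space are
\[
O\bigl(s(W)+u\cdot(\log w+\log a(W))\bigr).
\]
\end{thm}

As an illustration that is not needed later, take Nisan's generator with error $W^{-2}$ and $m(W)=2^{\ell_{1/2}(W)}\lceil\log W\rceil$, and let $k=2^{\ell_{1/2}(w)}$. Then $s(W)=O(\log^{3/2}w)$ and $u=O(\log^{1/2}w)$, and enumerating seeds gives the Saks--Zhou theorem.

We now prove Theorem~\ref{thm:power}. Note that $n\ge w^4\ge8w$ and $u\le k^u\le4w^2\le n$.

\subsection{The thinning operation}

Set $K=n^3$, $L=n^{15}$, $N=KL$, and $d=\log K$. Identify $\{0,1\}^d$ with $\{0,\dots,K-1\}$.

\begin{defn}
Let $p$ be a distribution on $[n]$, with cumulative distribution function $F(r)=p(1)+\dots+p(r)$. For an \emph{offset} $\theta\in[L]$, define $\Thin_\theta(p):\{0,1\}^d\to[n]$ by
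\[
\Thin_\theta(p)(z)=\min\{r\in[n]:NF(r)\ge zL+\theta\}.
\]
\end{defn}

If $p$ is the empirical distribution of a list of $N$ states, then $\Thin_\theta(p)(z)$ is simply the entry in position $zL+\theta$ of the sorted list.

\begin{lem}\label{lem:thin}
Let $p$ be a distribution on $[n]$.
\begin{enumerate}
\item[(a)] For every $\theta$, we have $\Thin_\theta(p)(U_d)\sim_{n^{-2}}p$.
\item[(b)] Let $R_1,\dots,R_N\in[n]$ be pairwise independent with $R_j\sim_{n^{-7}}p$ for each $j$, and let $\hat p$ be their empirical distribution. If $\theta$ is uniform in $[L]$, then $\Thin_\theta(\hat p)=\Thin_\theta(p)$ except with probability at most $5n^{-3}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The number of $z$ mapped to $r$ equals the number of integers congruent to $\theta$ modulo $L$ in $(NF(r-1),NF(r)]$. This interval has length $KLp(r)$, so the number is within $1$ of $Kp(r)$. Hence the distance is at most $n/K=n^{-2}$.

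(b) Fix $r$. Let $C=\#\{j:R_j\le r\}$, and let $I$ be the open interval of radius $2n^{11}$ around $NF(r)$. The mean of $C$ is within $Nn^{-7}=n^{11}$ of $NF(r)$, and its variance is at most $N=n^{18}$. By Chebyshev's inequality, $C\notin I$ with probability at most $n^{-4}$. Also, $I$ contains at most $4n^{11}$ integers, so it contains one congruent to $\theta$ modulo $L$ with probability at most $4n^{11}/L=4n^{-4}$. If neither event occurs, then $C$ and $NF(r)$ lie on the same side of every threshold $zL+\theta$. A union bound over $r$ finishes the proof.
\end{proof}

\subsection{The construction}

\paragraph{Sampling $k$ steps.}
An $(n,d)$-automaton $A$ can be run one bit at a time by an automaton with states $(v,j,y)$. Here $v\in[n]$ is the state of $A$, $j\in\{0,\dots,k\}$ counts completed steps of $A$, and $y\in\{0,1\}^{<d}$ holds the bits read so far in the current block. Once $j=k$, the automaton stays put. There are at most $n(k+1)K\le W$ such states, and we pad to exactly $W$.

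Let $\Walk(A,v,Y)$ run the algorithm $\mathsf{S}$ associated with $\Gen$ on this $(W,1)$-automaton, from the state $(v,0,\text{empty})$, with advice $Y$. It returns the first coordinate of the answer, or $1$ if the answer is a padding state. Since $m(W)\ge kd$ and $\epsilon(W)\le n^{-7}$,
\begin{equation}\label{eq:walk}
\Walk\bigl(A,v,\Gen_W(U_{s(W)})\bigr)\sim_{n^{-7}}A^k(v;U_{kd}).
\end{equation}

\paragraph{The seed.}
Let $e=\max\{s(W),\log N\}$, and let $\xi_1,\dots,\xi_N$ be the first $N$ elements of the field $\mathbb{F}_{2^e}$. The seed consists of $g,h\in\mathbb{F}_{2^e}$, offsets $\theta_1,\dots,\theta_u\in[L]$, and a block $z^*\in\{0,1\}^d$. Let $x_j$ be the first $s(W)$ bits of $g+h\xi_j$, and set
\[
\mathcal{Y}=\bigl(\Gen_W(x_1),\dots,\Gen_W(x_N)\bigr).
\]
For a uniform seed, the $x_j$ are uniform and pairwise independent.

\paragraph{One round.}
For an $(n,d)$-automaton $A$, define an $(n,d)$-automaton $\Phi(A,\mathcal{Y},\theta)$ as follows. To obtain its transitions from $v$, sort the $N$ states $\Walk(A,v,\mathcal{Y}_j)$, and on input $z$ go to the state in position $zL+\theta$.

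\paragraph{The algorithm.}
Let $A_0$ be the $(n,d)$-automaton that runs $Q$ for $t$ steps, using the first bit of each block, and then stays put. Its states are the pairs $(v,j)\in[w]\times\{0,\dots,t\}$, padded to $n$ states, and its start state is $q_0=(q,0)$. Put
\[
\hat A_0=A_0,\qquad \hat A_i=\Phi(\hat A_{i-1},\mathcal{Y},\theta_i)\quad(1\le i\le u).
\]
Output the first coordinate of $\hat A_u(q_0;z^*)$, or $1$ if this is a padding state.

\subsection{Correctness}

Consider the automata obtained by thinning the true distributions instead of the samples:
\[
A_i(v;\cdot)=\Thin_{\theta_i}\bigl(\text{the distribution of }A_{i-1}^k(v;U_{kd})\bigr)\qquad(1\le i\le u).
\]
The point is that $A_i$ depends on the seed only through $\theta_1,\dots,\theta_i$.

Fix $i$ and $v$, and condition on $\theta_1,\dots,\theta_{i-1}$. This fixes $A_{i-1}$ and leaves $g,h,\theta_i$ uniform. By \eqref{eq:walk} and Lemma~\ref{lem:thin}(b), the automata $\Phi(A_{i-1},\mathcal{Y},\theta_i)$ and $A_i$ have the same transitions from $v$, except with probability $5n^{-3}$. There are at most $n^2$ pairs $(i,v)$. So with probability at least $1-5/n$, we have $\Phi(A_{i-1},\mathcal{Y},\theta_i)=A_i$ for all $i$, and then $\hat A_u=A_u$ by induction.

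Now fix any offsets. Let $\delta_i$ be the maximum over $v$ of the distance between one random step of $A_i$ from $v$ and $k^i$ random steps of $A_0$ from $v$. Lemma~\ref{lem:thin}(a), together with replacing $k$ steps of $A_{i-1}$ one at a time, gives $\delta_i\le n^{-2}+k\delta_{i-1}$. As $\delta_0=0$, it follows that $\delta_u\le k^un^{-2}\le1/n$.

Finally, $k^u\ge t$, so after $k^u$ random steps of $A_0$ from $q_0$ the first coordinate is distributed as $Q^t(q;U_t)$. The total error is at most $6/n\le1/w$.

\subsection{Efficiency}

The seed has $2e+u\log L+d=O(s(W)+u\log w)$ bits. Given $(A,\mathcal{Y},\theta)$, the table of $\Phi(A,\mathcal{Y},\theta)$ is computable in space $O(\log w+\log a(W))$: for each $v$ and $z$, find the least $r$ such that at least $zL+\theta$ indices $j$ have $\Walk(A,v,\mathcal{Y}_j)\le r$. All the tables have size polynomial in $w$. So, with $\mathcal{Y}$ as a read-only input, the $u$ rounds take space $O(u(\log w+\log a(W)))$.

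The string $\mathcal{Y}$ is computed from $(w,g,h)$ alone in space $O(e)$; an irreducible polynomial defining the field can be found by exhaustive search. One further composition gives the space bound of Theorem~\ref{thm:power}. \qed

\section{Transforming simulators into targeted generators}\label{sec:targeted}

The next definition will be our induction hypothesis.

\begin{defn}
Let $\mu\in(0,1]$ and $\sigma>0$ be rational. The pair $(\mu,\sigma)$ is \emph{feasible} if there are an integer constant $c$ and a deterministic algorithm $\Sim$, with seed length $s=c\,\ell_{1+\sigma}(w)$ and space $O(s)$, such that
\[
\Sim(Q,q,t,U_s)\sim_{1/w}Q^t(q;U_t)
\]
for every $(w,1)$-automaton $Q$, state $q$, and integer $0\le t\le2^{\ell_\mu(w)}$.
\end{defn}

Seeds can be padded, so feasibility is preserved when $\sigma$ increases. It also suffices to handle large $w$, since for bounded $w$ one can run $Q$ directly on the seed.

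\begin{lem}\label{lem:targeted}
Suppose that $(\mu,\sigma)$ is feasible with $\sigma\le1$, and let $\eta>0$ be rational. Then there is an efficiently computable targeted $\epsilon$-pseudorandom generator against $\mathbf{Q}_{w,1}^m$ with $m=2^{\ell_\mu(w)}$, $\log(1/\epsilon)=\log^{1+\eta}w$, and seed length $O(\log^{1+\sigma+2\eta}w)$.
\end{lem}

\begin{proof}
Let $\delta=2^{-6\ell_{1+\eta}(w)}$, and add unreachable states to $Q$ until it has $1/\delta$ states. On the padded automaton, $\Sim$ has error $\delta$ for every $t\le m$. Its seed length $s$, which will also be that of our generator, is $O(\log^{(1+\sigma)(1+\eta)}w)\le O(\log^{1+\sigma+2\eta}w)$.

Given a seed $x$, compute the target $R=\Sim(Q,q,m,x)$. With $R$ fixed, let $p_j(v)$ be the probability that $Q^j(v;U_j)=R$. By running $\Sim$ on all seeds, we can compute an estimate $\tilde p_j(v)$ within $\delta$ of it. Start at $v=q$. For $j=m,\dots,1$, print a bit $b$ that maximizes $\tilde p_{j-1}(Q(v;b))$, and replace $v$ by $Q(v;b)$. All of this takes space $O(s)$.

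Since $p_j(v)$ is the average of the two numbers $p_{j-1}(Q(v;b))$, the chosen bit satisfies $p_{j-1}(Q(v;b))\ge p_j(v)-2\delta$. At the end, $p_0(v)$ is the indicator of $v=R$. So the printed string leads to $R$ whenever $p_m(q)>2m\delta$.

Only $w$ states are reachable, so the states of probability at most $2m\delta$ under $Q^m(q;U_m)$ have total probability at most $2mw\delta$. Thus $R$ is such a state with probability at most $(2mw+1)\delta$. As $R\sim_\delta Q^m(q;U_m)$, the error of the generator is at most $(2mw+2)\delta\le w^5\delta\le\epsilon$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{One pass through the cycle}

\begin{lem}\label{lem:cycle}
Assume Condition 2. Let $0<\beta\le\sigma<\sigma'<\sigma_0$ and $0<\mu\le1-\beta$, with $\beta,\sigma,\sigma',\mu$ rational. If $(\mu,\sigma)$ is feasible, then so is $(\mu+\beta,\sigma')$.
\end{lem}

\begin{proof}
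Choose a rational $\eta\in(0,\mu)$ with $\sigma+3\eta\le\sigma'$. Lemma~\ref{lem:targeted} supplies the targeted generator required by Condition 2 with parameters $\mu$, $\sigma+2\eta$, and $\eta$. Taking $\gamma=\eta/2$, we obtain an efficiently computable advice generator with
\begin{align*}
s(W)&\le O(\log^{1+\sigma+3\eta}W), & \log(1/\epsilon(W))&=\log^{1+\eta/2}W,\\
\log m(W)&\ge\log^{\mu-\eta/2}W, & \log a(W)&\le O(\log^{1+2\eta}W).
\end{align*}
Apply Theorem~\ref{thm:power} with $k=2^{\ell_{\mu-\eta}(w)}$. Since $\log W=\Theta(\log w)$, its hypotheses $\epsilon(W)\le W^{-2}$ and $m(W)\ge k\log W$ hold for large $w$. For $t\le2^{\ell_{\mu+\beta}(w)}$ we have $u=O(\log^{\beta+\eta}w)$. The seed length and space are therefore
\[
O(\log^{1+\sigma+3\eta}w+\log^{1+\beta+3\eta}w)\le O(\log^{1+\sigma'}w).\qedhere
\]
\end{proof}

\subsection{Iterating the cycle}

\begin{proof}[Proof that Condition 2 implies Condition 1]
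Let $\beta=1/T<\sigma_0$ for an integer $T$. The identity function on $2\lceil\log W\rceil$ bits is an advice generator with error $0$ for that many steps. Applying Theorem~\ref{thm:power} to it with $k=2$ shows that $(\beta,\beta)$ is feasible, since $u\le\ell_\beta(w)$.

By Lemma~\ref{lem:cycle} and induction on $i=1,\dots,T$, the pair $(i\beta,\sigma)$ is feasible for every rational $\sigma\in(\beta,\sigma_0)$. Since $T$ can be arbitrarily large, $(1,\sigma)$ is feasible for every rational $\sigma>0$.

Now take a promise problem in the left side of Condition 1, a rational $\sigma>0$, and a probabilistic machine solving the problem in space $O(\log^{1+\sigma}n)$. On an input of length $n$, its configurations form a $(w,1)$-automaton with $\log w=O(\log^{1+\sigma}n)$, whose table is computable in space $O(\log w)$. Make the halting configurations absorbing, and pad so that $w>6$. The machine always halts, so it never repeats a configuration, and hence it halts within $w$ steps.

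Run the simulator for $(1,\sigma)$ with $t=w$ on all seeds, and accept if most of its outputs are accepting configurations. This is correct because $1/3+1/w<1/2$, and it uses space $O(\log^{(1+\sigma)^2}n)$. Letting $\sigma$ tend to $0$ places the problem in the right side of Condition 1. The reverse inclusion is trivial.
\end{proof}

\subsection{Constructing advice generators, assuming derandomization}\label{sec:easy}

\begin{proof}[Proof that Condition 1 implies Condition 2]
We construct an advice generator with $m'=w$, without using the targeted generator. Choose rationals $\rho,\tau$ with $\eta<\rho<\tau<\eta+\gamma$. Put $b=3\ell_{1+\rho}(w)$ and $B=2^b$.

Consider the following promise problem. The input is $(Q,q,r,x,1^B)$, where $Q$ is a $(w,1)$-automaton, $q,r\in[w]$, and $x\in\{0,\dots,B-1\}$. Writing $F(r)=\Pr[Q^w(q;U_w)\le r]$, accept if $BF(r)\ge x+1$ and reject if $BF(r)\le x-1$. This problem is in $\mathbf{promise\mhyphen BPL}$: estimate $F(r)$ from $B^2$ independent walks and compare the estimate with $x/B$. By Chebyshev's inequality, the error probability is at most $1/4$.

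The input length is $2^{O(b)}$. So Condition 1 gives a deterministic algorithm $\mathsf{D}$ for the problem with space $O(b^{(1+\tau)/(1+\rho)})=O(\log^{1+\tau}w)$. By imposing a space limit and a clock, we may assume that $\mathsf{D}$ halts within this space even when the promise fails.

Let $s'=3\ell_{1+\tau}(w)\ge b$. The generator prints its $s'$-bit seed, padded with zeros to length $a'=2^{s'}$; it is efficiently computable. The algorithm $\mathsf{S}$ reads the first $b$ bits of the advice as $x$. It outputs the least $r$ for which $\mathsf{D}$ accepts $(Q,q,r,x,1^B)$, or $w$ if there is none. This takes space $O(\log a')$, so $\mathsf{S}$ is a logspace algorithm.

To bound the error, let $x$ be uniform and let $V$ be a uniform real number in $(x,x+1]$. Then $V$ is uniform in $(0,B]$, so the least $r$ with $BF(r)\ge V$ is distributed exactly as $Q^w(q;U_w)$. If $|BF(r)-x|\ge1$ for every $r$, then every query satisfies the promise, and $\mathsf{S}$ outputs precisely that state. At most $2w$ values of $x$ are exceptions, so the error is at most
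\[
2w/B\le2^{-\ell_{1+\rho}(w)}\le2^{-\log^{1+\eta-\gamma}w}.
\]
Finally, $\log m'=\log w\ge\log^{\mu-\gamma}w$, and $s'=\log a'\le O(\log^{1+\eta+\gamma}w)\le O(\log^{1+\sigma+\gamma}w)$.
\end{proof}

\end{document}
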